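# Dehn twists, the Maslov class and the second cohomology of the symplectomorphism group of the moduli space of stable bundles

Claude

*Autonomous unpublished manuscript*

A closed symplectic manifold of dimension $2n\ge6$ carries the skew form $\int xy\,\omega^{n-3}$ on its third cohomology. Its symplectomorphism group therefore has a finite-dimensional symplectic representation, and inherits a Maslov class. We use this class to give a short proof of Theorem 3.6 of Reznikov [Re]: the action of the mapping class group on the moduli space of rank two stable bundles with odd determinant is nontrivial in second real cohomology.

Reznikov obtains a class from the Kähler form on the infinite-dimensional space of almost complex structures. He maps Teichmüller space holomorphically into that space by the Narasimhan–Seshadri theorem. He then evaluates the class on a non-isotrivial smooth family of curves over a compact base, using his theory of regulators. We know of no other proof in the literature; see [K+] for recent work on his class.

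Two points in the statement need care. First, [Re] identifies the $SO(3)$ representation variety $\mathcal M_g$ with the moduli space of bundles $\mathcal N_g$. In fact $\mathcal M_g$ is an orbifold, a finite quotient of the manifold $\mathcal N_g$. The mapping class group $Map_g$ acts on $\mathcal M_g$, while a finite extension $\widehat{Map}_g$, with the same real cohomology, acts on $\mathcal N_g$ [Sm2, §2.1]. We treat both spaces. Second, [Re] allows $g=2$, where the theorem is false because $H^2(Map_2,\mathbb R)=0$. We prove it in every other genus.

**Theorem (2.2).** *Let $g\ge3$. The homomorphisms $Map_g\to Sympl(\mathcal M_g)$ and $\widehat{Map}_g\to Sympl(\mathcal N_g)$ induce nonzero maps in second real cohomology. In particular, $H^2(Sympl(\mathcal M_g),\mathbb R)$ and $H^2(Sympl(\mathcal N_g),\mathbb R)$ are nonzero.*

The proof consists of two lemmas. A Dehn twist acts in the above representation by a transvection (1.4), and any representation with this property has nonzero Maslov class (2.1). Beyond the basic description of $\mathcal N_g$, we use elementary intersection theory and the lantern and chain relations. We need no holomorphic geometry, no computation of the cohomology of $\mathcal N_g$, and no previously known class in $H^2(Map_g,\mathbb R)$.

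The ingredients have predecessors. The relation between $H^3(\mathcal N_g)$ and the homology of the surface goes back to [MN]. Lemma 1.4 is a homological form of the fibered Dehn twist of [WW]. It uses Goldman's twist flow [Go2] and Thaddeus's observation that $\mathcal N_{g-1}\subset\mathcal N_g$ is dual to a product of two classes of degree three [Th]. For the standard representation, Lemma 2.1 is a theorem of Meyer [Me]. Normalizing lifts of twists by the lantern relation is a familiar device (see [FP]), and so is the positivity of relations among right twists [ABKP], [Sm1].

Sections 1 and 2 contain the whole proof. The remaining two sections are complements. Reznikov also asserts that his own class restricts to a generator of $H^2(Map_g,\mathbb R)$. In Section 3 we recover this, with the exact value, by adding a handle and looking at a fixed point.

**Theorem (3.4).** *Reznikov's class, normalized as in 3.1, restricts on the mapping class group to three times the Maslov class of the action on $H^1(S_g,\mathbb R)$. For $g\ge3$ this is a generator of $H^2(Map_g,\mathbb R)$.*

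Section 4 shows that $H^2(Sympl(\mathcal M_g),\mathbb R)\neq0$ also for $g=2$. Throughout, cohomology has real coefficients, and groups are regarded as discrete when their cohomology is taken.

## 1. Dehn twists and the third cohomology

*1.1 The moduli space.* Let $S_g$ be a closed oriented surface of genus $g$, and let $S_g^\circ$ be the complement of an open disc. The group $F=\pi_1(S_g^\circ)$ is free on $a_1,b_1,\dots,a_g,b_g$, with boundary word $w=\prod[a_i,b_i]$. Put
$$R_g=\{\rho\in Hom(F,SU(2)):\rho(w)=-1\},\qquad \mathcal N_g=R_g/SO(3).$$
We recall the standard facts [Ne], [Go1]. The point $-1$ is a regular value of $\rho\mapsto\rho(w)$, and $SO(3)$ acts freely on $R_g$ by conjugation. The quotient $\mathcal N_g$ is a closed, connected, simply connected manifold of dimension $6g-6$, and $\mathcal N_1$ is a point. The tangent space at $\rho$ is $H^1(S_g,\operatorname{ad}\rho)$. The symplectic form $\omega$ is given by the cup product and a fixed invariant inner product on $\mathfrak{su}(2)$.

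The equations $\rho(a_g)=\rho(b_g)=1$ define a copy of $\mathcal N_{g-1}$ in $\mathcal N_g$. This inclusion is induced by the degree one map $S_g\to S_{g-1}$ which collapses the last handle. By naturality of the cup product, it is symplectic.

*1.2 The groups.* Let $g\ge2$. The mapping class group $\Gamma_g$ of $S_g^\circ$ acts on $F$ fixing $w$, and so acts symplectically on $\mathcal N_g$. The boundary twist is conjugation by $w$ and acts trivially. Hence the action factors through the mapping class group $Map_{g,*}$ of the once punctured surface.

The finite group $E=Hom(F,\pm1)$ acts effectively on $\mathcal N_g$ by multiplication. The quotient $\mathcal M_g=\mathcal N_g/E$ is the component of $Hom(\pi_1S_g,SO(3))/SO(3)$ with $w_2\ne0$. Since $\mathcal N_g$ is the universal cover of this orbifold, $Sympl(\mathcal M_g)=K/E$, where $K$ is the normalizer of $E$ in $Sympl(\mathcal N_g)$. Let $\widehat{Map}_g$ be the pull-back of the extension $K\to K/E$ to $Map_g$. We have homomorphisms
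$$Map_{g,*}\longrightarrow\widehat{Map}_g\longrightarrow K\subset Sympl(\mathcal N_g).\tag{1}$$

*1.3 The definition of the class.* Let $V\neq0$ be a symplectic vector space. The universal cover of $Sp(V)$ is a central extension by $\pi_1Sp(V)=\mathbb Z$. Its real class $m\in H^2(Sp(V),\mathbb R)$ is the *Maslov class*. Given $\theta:\Gamma\to Sp(V)$, let $\widetilde\Gamma$ be the induced extension of $\Gamma$ by $\mathbb Z$. Then $\theta^*m=0$ if and only if the inclusion $\mathbb Z\subset\mathbb R$ extends to a homomorphism $\widetilde\Gamma\to\mathbb R$.

The group $Sympl(\mathcal N_g)$ preserves the skew form
$$Q(x,y)=\int_{\mathcal N_g}x\,y\,\omega^{3g-6}$$
on $H^3(\mathcal N_g)$. Let $V_g$ be the quotient of $H^3(\mathcal N_g)$ by the kernel of $Q$. We define $\sigma\in H^2(Sympl(\mathcal N_g),\mathbb R)$ as the pull-back of $m$ from $Sp(V_g)$. It is represented by a locally constant cocycle, so it comes from continuous cohomology.

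A *transvection* is an element $T\in Sp(V)$ such that $T-1$ has rank one. Equivalently, $Tu=u\pm Q(u,v)v$ for some $v\ne0$, where $Q$ is the symplectic form. The sign is invariant under conjugation.

**Lemma (1.4).** *The Dehn twist about a nonseparating curve acts on $V_g$ by a transvection. In particular, $V_g\ne0$.*

*Proof.* Write $A=\rho(a_g)$ and $B=\rho(b_g)$. Up to conjugation and inversion, the twist acts by $t:(A,B)\mapsto(A,BA)$, the other coordinates being fixed.

Where $A$ and $B$ commute, the product of the first $g-1$ commutators takes its regular value $-1$. Any variation of $(A,B)$ can then be compensated in the other coordinates, so $(A,B):R_g\to SU(2)^2$ is a submersion at such points. Consequently
$$D=\{A=-1\},\qquad Y=\{B=1\}$$
are closed cooriented submanifolds of codimension three in $\mathcal N_g$. The submanifold $D$ is connected, being a quotient of $R_{g-1}\times SU(2)$.

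*The rank of $t^*-1$ is at most one.* Outside $D$ the principal logarithm of $A$ is defined, and $(A,B)\mapsto(A,B\exp(s\log A))$, $0\le s\le1$, is a homotopy from the identity to $t$. So for every $x\in H^3(\mathcal N_g)$ the class $t^*x-x$ vanishes on $\mathcal N_g\setminus D$. It therefore lies in the image of $H^3(\mathcal N_g,\mathcal N_g\setminus D)\cong H^0(D)=\mathbb R$.

*The action on $V_g$ is nontrivial.* The submanifolds $Y$ and $t^{-1}Y=\{BA=1\}$ meet transversally along $\{A=B=1\}=\mathcal N_{g-1}$. If $y$ is the Poincaré dual of $Y$, then by 1.1
$$Q(y,t^*y-y)=Q(y,t^*y)=\pm\int_{\mathcal N_{g-1}}\omega^{3g-6}\ne0.$$
Q.E.D.

## 2. Non-triviality

Let $t_c\in Map_{g,*}$ denote the right twist about a curve $c$. Twists about nonseparating curves are all conjugate. We use two classical relations among them [FM, §§5.1, 4.4].

The *lantern relation* is $t_1t_2t_3t_4=t_xt_yt_z$. Here the curves $1,\dots,4$ bound a four-holed sphere and $x,y,z$ lie inside it, so $t_1,\dots,t_4$ commute with all seven twists. For $g\ge3$ the four-holed sphere can be embedded with connected complement, of genus $g-3$. All seven curves are then nonseparating.

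The *chain relation* is $(t_{c_1}\cdots t_{c_{2g}})^{4g+2}=1$, where $c_1,\dots,c_{2g}$ is a chain of nonseparating curves with regular neighbourhood $S_g^\circ$.

**Lemma (2.1).** *Let $g\ge3$, and let $\theta:Map_{g,*}\to Sp(V)$ send nonseparating twists to transvections. Then $\theta^*m\ne0$.*

*Proof.* After replacing $Q$ by $-Q$ if necessary, we have for all nonseparating $c$
$$\theta(t_c)=1+X_c,\qquad X_cu=Q(u,v_c)v_c,\qquad v_c\ne0.$$
The path $1+sX_c$, $0\le s\le1$, defines a lift $\tilde t_c$ of $t_c$ to the central extension. These lifts are all conjugate, since the paths are. Suppose that $\theta^*m=0$, and let $h$ be a real homomorphism on the extension which is the inclusion on $\mathbb Z$. Then $\kappa=h(\tilde t_c)$ does not depend on $c$.

*The lantern relation gives $\kappa=0$.* We first check that the seven vectors $v_c$ of the lantern are pairwise orthogonal. For $1\le i\le4$ the unipotent map $\theta(t_i)$ commutes with $X_c$. So it preserves the line $\mathbb Rv_c$ and hence fixes $v_c$, that is, $Q(v_c,v_i)=0$. Applying the lantern relation to $v_z$ now gives $(1-X_x)v_z=(1+X_y)v_z$. Pairing with $v_z$, we find
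$$Q(v_z,v_x)^2+Q(v_z,v_y)^2=0.$$
Both terms vanish. The relation is invariant under cyclic permutation of $x,y,z$, so $Q(v_x,v_y)=0$ as well.

Thus all products of two of the seven operators $X_c$ vanish, and the relation reads $X_1+X_2+X_3+X_4=X_x+X_y+X_z$. Being linear, it remains true when each $X_c$ is multiplied by $s$. So the lantern relation holds for the paths $1+sX_c$, and hence for the lifts. This gives $4\kappa=3\kappa$.

*The chain relation gives $\kappa\ne0$.* The product of the lifts in this relation is an element of $\pi_1Sp(V)$. It is represented by a loop made of consecutive arcs $G_s=(1+sX_c)G_0$. We have to show that this loop is not contractible.

Identify $V$ with $\mathbb C^r$ so that $Q(u,v)=\operatorname{Im}(\bar u\cdot v)$ and the vector $v_c$ of the first arc is not in $\mathbb R^r$. A real basis of a Lagrangian subspace is a complex basis of $V$. Therefore $\Delta(G)=\det_{\mathbb C}(Ge_1,\dots,Ge_r)$ defines a map $Sp(V)\to\mathbb C^*$. Along an arc we have $\dot G_s=X_cG_s$. If $f_1,\dots,f_r$ is an orthonormal basis of $G_s\mathbb R^r$, then it is a unitary basis of $V$, and
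$$\frac d{ds}\arg\Delta(G_s)=\sum_j\operatorname{Im}(\bar f_j\cdot X_cf_j)=\sum_jQ(f_j,v_c)^2\ge0.$$
The inequality is strict at the start of the first arc. So $\Delta$ has positive winding number along the loop, and $h$ is nonzero on the product of the lifts. This contradicts $\kappa=0$. Q.E.D.

**Theorem (2.2).** *Let $g\ge3$. The homomorphisms $Map_g\to Sympl(\mathcal M_g)$ and $\widehat{Map}_g\to Sympl(\mathcal N_g)$ induce nonzero maps in second real cohomology. In particular, $H^2(Sympl(\mathcal M_g),\mathbb R)$ and $H^2(Sympl(\mathcal N_g),\mathbb R)$ are nonzero.*

*Proof.* By Lemmas 1.4 and 2.1, the pull-back of $\sigma$ to $Map_{g,*}$ is nonzero. By (1), so is its pull-back to $\widehat{Map}_g$, and the map $H^2(K,\mathbb R)\to H^2(\widehat{Map}_g,\mathbb R)$ is nonzero. Dividing by the finite group $E$ does not change real cohomology, and it turns $\widehat{Map}_g\to K$ into $Map_g\to Sympl(\mathcal M_g)$. Q.E.D.

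## 3. The value of Reznikov's class

*3.1 The cocycle.* Consider the Siegel space of compatible complex structures $J$ on a symplectic vector space $V$. The lines $L_J=\det_{\mathbb C}(V,J)$ form a homogeneous Hermitian line bundle over it. The curvature of the invariant connection is a nonzero multiple of the Kähler form. We scale that form so that the holonomy around a geodesic triangle is $\exp(2\pi i\operatorname{area}(J_0,J_1,J_2))$, where area denotes the integral of the form.

Area is additive under direct sums, and vanishes when $J_0=J_1=J_2$. The homogeneous cocycle $\operatorname{area}(G_0J,G_1J,G_2J)$ on $Sp(V)$ represents $\pm m$ [Du], [BG]. We choose the generator of $\pi_1Sp(V)$ so that the sign is $+$.

Now let a group $\Gamma$ act symplectically on a closed connected manifold $(M,\omega)$. Fix a compatible almost complex structure $J$, and put
$$a(f_0,f_1,f_2)(x)=\operatorname{area}\big((f_{0*}J)_x,(f_{1*}J)_x,(f_{2*}J)_x\big).$$
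For every invariant probability measure $\mu$, the integral $\delta_\mu=\int_Ma\,d\mu$ is a homogeneous cocycle on $\Gamma$. For the normalized Liouville measure this is the cocycle of [Re, 3.4], up to a nonzero constant. Its class is *Reznikov's class*.

The next lemma is a cocycle form of the comparison between $c_1$ and $[\omega]$ used in [KM] and [Sh].

**Lemma (3.2).** *If $H^1(M)=0$ and $c_1(M)\in\mathbb R[\omega]$, then $[\delta_\mu]\in H^2(\Gamma,\mathbb R)$ does not depend on $\mu$.*

*Proof.* Choose a unitary connection $\nabla$ on $\det_{\mathbb C}(TM,J)$ whose curvature is a constant multiple of $\omega$. The connections $\nabla_i=f_{i*}\nabla$ on $L_i=\det_{\mathbb C}(TM,f_{i*}J)$ all have the same curvature. Let $\tau_{ij}:L_i\to L_j$ be pointwise parallel transport along geodesics in the Siegel spaces. Since $H^1(M)=0$,
$$\tau_{ij}^*\nabla_j-\nabla_i=2\pi\sqrt{-1}\,dk(f_i,f_j)$$
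for a unique real function $k(f_i,f_j)$ of Liouville mean zero. By uniqueness, $k$ is equivariant and antisymmetric.

Pull $\nabla_0$ back by $\tau_{20}\tau_{12}\tau_{01}=\exp(2\pi\sqrt{-1}\,a)$. This shows that
$$a(f_0,f_1,f_2)-k(f_0,f_1)-k(f_1,f_2)+k(f_0,f_2)$$
has zero differential, so it is constant on $M$. Hence $\delta_\mu-\delta_{\mu'}$ is the coboundary of $\int k\,d(\mu-\mu')$. Q.E.D.

**Lemma (3.3).** *Embed $\mathcal N_k$ in $\mathcal N_{k+l}$ as the representations which are trivial on the first, or on the last, $l$ handles. At such a representation there is a symplectic splitting*
$$T_\rho\mathcal N_{k+l}=T_\rho\mathcal N_k\oplus\big(H^1(S_l)\otimes\mathfrak{su}(2)\big),$$
*natural under conjugation and under $\Gamma_k\times\Gamma_l$.*

*Proof.* The local system $\operatorname{ad}\rho$ is pulled back by the pinching map $S_{k+l}\to S_k\vee S_l$, and it is trivial on $S_l$. By Mayer–Vietoris, the right-hand side is $H^1(S_k\vee S_l,\operatorname{ad}\rho)$. The pinching map sends $[S_{k+l}]$ to $[S_k]+[S_l]$, so the induced map on $H^1$ preserves the symplectic forms. It is therefore injective, and the dimensions agree. Naturality follows from the construction. Q.E.D.

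**Theorem (3.4).** *Reznikov's class, normalized as in 3.1, restricts on the mapping class group to three times the Maslov class of the action on $H^1(S_g,\mathbb R)$. For $g\ge3$ this is a generator of $H^2(Map_g,\mathbb R)$.*

*Proof.* Let $\Gamma_g$ act on $\mathcal N_{g+1}$ through the first $g$ handles. This manifold has $b_1=0$ and $b_2=1$ [Ne], so Lemma 3.2 applies. There are two disjoint invariant submanifolds: the copy of $\mathcal N_g$ where the last handle is trivial, and the point $p=\mathcal N_1$ where the first $g$ handles are trivial.

Choose a compatible almost complex structure $J'$ on $\mathcal N_g$, and compatible complex structures $j_l$ on $H^1(S_l)$ for $l=1,g$. Using Lemma 3.3, set $J=J'\oplus(j_1\otimes1)$ along $\mathcal N_g$ and $J=j_g\otimes1$ at $p$. Extend $J$ over $\mathcal N_{g+1}$, which is possible because Siegel space is contractible.

Along $\mathcal N_g$ the summand $j_1\otimes1$ is $\Gamma_g$-invariant and contributes no area. So for the normalized Liouville measure $\mu$ of $\mathcal N_g$, the cocycle $\delta_\mu$ is Reznikov's cocycle of $\mathcal N_g$. The tangent space at $p$ is the sum of three copies of $H^1(S_g)$. So for the point mass $\mu'$ at $p$, the cocycle $\delta_{\mu'}$ represents $3m$. Lemma 3.2 gives the required equality in $H^2(\Gamma_g,\mathbb R)$.

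The kernel of $\Gamma_g\to Map_g$ is the fundamental group of the unit tangent bundle of $S_g$. Its first real cohomology is $H^1(S_g)$, which has no nonzero invariant vectors. By the five-term exact sequence, $H^2(Map_g,\mathbb R)$ injects into $H^2(\Gamma_g,\mathbb R)$. So the equality holds in $H^2(Map_g,\mathbb R)=H^2(\widehat{Map}_g,\mathbb R)$.

For $g\ge3$ the class is nonzero by Lemma 2.1, applied to $V=H^1(S_g)$. It is a generator because $H^2(Map_g,\mathbb R)$ is then one-dimensional [KS]. Q.E.D.

## 4. Genus two

The group $H_2(Map_2,\mathbb Z)$ is finite [KS], so no homomorphism from $Map_2$ or $\widehat{Map}_2$ is nontrivial in second real cohomology. The other assertion of [Re, Theorem 3.6] remains true for the $SO(3)$ representation variety, for a different reason.

**Proposition (4.1).** *The discrete group $Sympl(\mathcal M_2)$ has nonzero second real cohomology.*

*Proof.* It suffices to find an element of infinite order in $H_2(K,\mathbb Z)$. Let $P\subset\mathcal N_2$ consist of the points which are isolated in the fixed set of their own stabilizer in $E$. This set is finite and $K$-invariant. Differentiation gives a homomorphism $K\to SL(W)$, where $W=\bigoplus_{q\in P}T_q\mathcal N_2$.

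In quaternion notation, let $p=(1,1,\mathbf i,\mathbf j)$. Its stabilizer consists of the sign changes of the last two entries, which are realized by conjugation by $1,\mathbf i,\mathbf j,\mathbf k$. These conjugations have no common nonzero fixed vector in $T_p\mathcal N_2=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, so $p\in P$. They also preserve the quadratic form $(\xi,\eta)\mapsto\langle\xi,\eta\rangle$.

Take a function supported near $p$ with this form as its 2-jet, and average it over $E$. The resulting Hamiltonian flow $\phi_s$ lies in $K$. After rescaling time, it acts on $W$ by diagonal matrices with entries $e^{\pm s}$ in $r>0$ places and $1$ elsewhere.

The commuting pair $\phi_s,\phi_t$ defines a class in $H_2(K,\mathbb Z)$. In $H_2(SL(\mathbb R),\mathbb Z)=K_2(\mathbb R)$, the class of a pair of diagonal matrices $\operatorname{diag}(u_i),\operatorname{diag}(v_i)$ is, up to sign, the sum of the Steinberg symbols $\{u_i,v_i\}$ [Mi, §8]. So our class maps to $\pm r\{e^s,e^t\}$. Choose $e^s$ and $e^t$ algebraically independent. The homomorphism $K_2(\mathbb R)\to\Omega^2_{\mathbb R/\mathbb Q}$, $\{u,v\}\mapsto\frac{du}u\wedge\frac{dv}v$, then shows that this element has infinite order. Q.E.D.

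We do not know whether $H^2(Sympl(\mathcal N_2),\mathbb R)$ is nonzero for the smooth cover $\mathcal N_2$. The argument of [Re] does not decide this either, since it detects its class on the mapping class group.
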